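\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}

\title{Minimax Rates for Density-Sensitive Semisupervised Inference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unlabeled data help in regression only when the marginal distribution of the features constrains the regression function. We study the model of Azizyan, Singh and Wasserman, in which the regression function is smooth in a density-sensitive distance and the support in $\mathbb{R}^d$ has condition number $\tau$. With $n$ labeled and $m$ unlabeled points, we obtain the following results.
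(a) We find the minimax risk for all $n$ and $m$, up to constant factors in the risk and in the number $n+m$ of observed feature vectors. The price of not knowing the marginal is $(n\tau^d)^{-1}\exp\{-\Theta((n+m)\tau^d)\}$. In particular, the rate $1/n$ needs order $\tau^{-d}\log(1/\tau)$ feature vectors, where the earlier bound asked for more than $(n/\tau)^d$.
(b) A single estimator attains the minimax risk without knowing the smoothness, the density sensitivity or the geometry, and with no logarithmic loss.
(c) With logarithmically more unlabeled data in the regime of interest, one can match, for each smooth marginal separately, the minimax risk of a learner who knows that marginal.
\end{abstract}

\section{Introduction}

A semisupervised method needs a reason to believe that the feature density $p$ says something about the regression function $f$. One such reason is that $f$ is smooth in a distance that makes travel through dense regions cheap and travel through empty regions impossible. Azizyan, Singh and Wasserman \cite{ASW11} analyzed this assumption, with a parameter $\alpha$ for the sensitivity of the distance to $p$ and a lower bound $\tau$ on the condition number of the support. Their upper bound is $O(1/n)$ when $\alpha$ is large and $m\gtrsim(n/\tau)^d\log^2m$. Their lower bound says that supervised estimators have constant risk when $\tau\lesssim n^{-1/(d-1)}$. These results show that unlabeled data can help. They do not say how much they help, or how many are needed.

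This paper answers both questions. Our contributions are as follows.
(a) Theorems \ref{thm:upper} and \ref{thm:lower} give matching bounds on the minimax risk for all sample sizes. The lower bound applies to semisupervised estimators as well as supervised ones.
(b) Theorem \ref{thm:adapt} attains this risk adaptively and removes the $\log n/n$ cost of adaptation in \cite{ASW11}.
(c) Theorem \ref{thm:instance} goes beyond the worst case and is optimal for each marginal density.
(d) Proposition \ref{prop:exp} finds the exact supervised rate in the related model of \cite{ASW13}.

\medskip
{\em Related Work.}
Density-based distances were proposed for semisupervised learning in \cite{BCH,SO}. Singh, Nowak and Zhu \cite{SNZ} compared semisupervised learners with a learner who knows the clusters, and found the critical scales $n^{-1/d}$ and, up to logarithms, $m^{-1/d}$ for the margin between clusters. The journal paper \cite{ASW13} uses a different distance and proves a covering number upper bound and a supervised lower bound. Moscovich, Jaffe and Nadler \cite{MJN} proved that geodesic nearest neighbor regression on a manifold has the usual nonparametric rate, plus a remainder that is exponentially small in $n+m$. Their constants depend on the manifold, and their argument asks that every small ball contain a sample point. Tan and Zang \cite{TZ} obtained an exponentially small remainder for classification with the Fermat distance, and Taupin \cite{Tau} studied the estimation of such distances on sets of positive reach. To our knowledge, no lower bound on the unlabeled sample size was known in the model considered here. The closest result of that type is the rate $\tau^{-d}e^{-\Theta(N\tau^d)}$ for recovering homology from $N$ points \cite{BRSW}.

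\medskip
{\em Outline.}
Section \ref{sec:def} describes the model. Section \ref{sec:inf} gives the estimator and the minimax bounds, and Section \ref{sec:adapt} treats adaptation. Section \ref{sec:disc} lists what remains open. Theorem \ref{thm:upper} is proved in Section \ref{sec:proof} and the other results in the appendix.

\section{Definitions}\label{sec:def}

Let $d\ge2$. We observe $n\ge1$ independent copies of $(X,Y)$ and $m\ge0$ further independent copies of $X$. Put $N=n+m$. The law $P$ of $X$ has density $p$, the regression function is $f(x)=\E[Y|X=x]$, and $\|g\|^2=\int g^2dP$.

\medskip
{\bf Density-sensitive distance:} For $\alpha\ge0$ let
\[
D_\alpha(x,x')=\inf_\gamma\int p(\gamma(t))^{-\alpha}\,dt ,
\]
where $\gamma$ ranges over unit speed curves from $x$ to $x'$. For $\alpha>0$ the integrand is infinite where $p=0$. We write $d_S(x,x')$ for the infimum of the lengths of curves from $x$ to $x'$ inside a set $S$.

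\medskip
{\bf A1) Support:} The density vanishes off a compact set $S\subset[0,1]^d$ and is at least $\lambda>0$ on $S$. The set $S$ is the closure of its interior and has at most $K$ connected components. Its condition number is at least $\tau\in(0,1]$: each point at distance less than $\tau$ from $\partial S$ has a unique nearest point in $\partial S$.

\medskip
{\bf A2) Semisupervised smoothness:} We have $|f|\le M$ and $\operatorname{Var}(Y|X)\le\sigma^2$. For $x,x'\in S$ at finite distance,
\[
|f(x)-f(x')|\le C_1D_\alpha(x,x')^\beta .
\]

Here $C_1\ge0$ and $0<\beta\le1$. An exponent $\beta>1$ forces $f$ to be constant on each component, so it is covered by $C_1=0$. Let $\cF(p)$ be the convex set of functions allowed by A2, and let $\cP$ be the class of joint laws satisfying A1 and A2. The minimax risk is
\[
R_{n,m}=\inf_{\hat f}\sup_{\cP}\E\|\hat f-f\|^2 .
\]
We also write $R_n^*(p)$ for the minimax risk over $\cF(p)$ when $p$ is known and the noise is $\mathcal N(0,\sigma^2)$.

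In \cite{ASW11} the density is also bounded above and H\"older smooth on $S$. Theorem \ref{thm:upper} needs neither condition, and Theorem \ref{thm:lower} uses only densities that are constant on $S$. Both theorems therefore hold for the original class too.

Unless stated otherwise, the constants $c,C>0$ and those hidden in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d,\lambda,M,\sigma$. They do not depend on $n,m,\tau,K,\alpha,\beta$ or $C_1$.

\section{Density-Sensitive Inference}\label{sec:inf}

Define
\[
L=C_1\lambda^{-\alpha\beta},\qquad A=L\,\tau^{-(d-1)\beta}.
\]
Since $D_\alpha\le\lambda^{-\alpha}d_S$, every $f\in\cF(p)$ satisfies $|f(x)-f(x')|\le Ld_S(x,x')^\beta$. A component can have $d_S$-diameter of order $\tau^{1-d}$, so $A$ measures how much $f$ can vary on one component. The rates are expressed through the effective numbers of parameters
\begin{align*}
k_0&=K+(nL^2)^{\frac d{2\beta+d}}+(nA^2)^{\frac1{2\beta+1}},\\
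k(c)&=k_0+\begin{cases}\tau^{-d}e^{-cN\tau^d},&K\ge2,\\[2pt] \min\{nA^2,\ \tau^{-d}e^{-cN\tau^d}\},&K=1.\end{cases}
\end{align*}
The three terms of $k_0$ come from the components, from $d$-dimensional regression, and from one-dimensional regression along long thin tubes. The extra term in $k(c)$ counts the places where the sample fails to reveal whether $S$ is connected.

Assume $n\ge3$, since otherwise the estimator $0$ suffices. Split off a training set $T$ and a validation set $V$, each with $n'=\lfloor n/3\rfloor$ labeled points. Let $U$ consist of all remaining feature vectors, so that $|U|\ge N/3$.

For $r>0$ consider the cubes $Q_z=r(z+[0,1)^d)$, $z\in\mathbb Z^d$. The \emph{index distance} between $Q_z$ and $Q_{z'}$ is $\|z-z'\|_\infty$. The cubes meeting $[0,1]^d$ form the \emph{grid partition} of side $r$. A cube is \emph{active} if it is within index distance $d$ of a cube containing a point of $U$. Let $G_r$ be the graph on the active cubes that joins cubes at index distance one.

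Choose $k$ centers in $G_r$ by farthest-point traversal \cite{Gon}: each new center is as far as possible, in graph distance, from the earlier ones. Assign each active cube to a nearest center, breaking ties arbitrarily, and put all inactive cubes into one further cell. Call this partition $\Pi_{r,k}$.

\medskip
{\bf Semisupervised partition estimator:} For a partition $\Pi$, let $\hat f_\Pi$ on each cell be the average of the labels from $T$ in that cell, truncated to $[-M,M]$. It is zero on cells with no training point.

\subsection{Performance upper bound for the semisupervised estimator}

\begin{thm}\label{thm:upper}
There is a partition $\Pi$, depending only on $U$ and the parameters of $\cP$, such that
\[
\sup_\cP\E\|\hat f_\Pi-f\|^2\le C\min\{1,\ k(c)/n\}.
\]
It is the trivial partition, a grid partition, or one of the $\Pi_{r,k}$.
\end{thm}

Up to constants, this implies Theorem 1 of \cite{ASW11}. Indeed $k_0/n\lesssim K/n+A^2$, and their hypothesis $m\tau^d\gtrsim\log^2m$ makes $\tau^{-d}e^{-cN\tau^d}$ bounded. Their boundary term, of order $\tau^{-1}(\log^2m/m)^{1/d}$, disappears.

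\subsection{Performance lower bound for any estimator}

As in \cite{ASW11}, we now take $\lambda>1$. This leaves room in the unit cube for supports with complicated geometry on which $p\equiv\lambda$.

\begin{thm}\label{thm:lower}
Let $\lambda>1$. There is a constant $\tau_*>0$ such that, for all $\alpha>0$, $\tau\le\tau_*$, $1\le K\le\tau^{-d}$, $n\ge1$ and $m\ge0$,
\[
R_{n,m}\ge c\min\{1,\ k(C)/n\}.
\]
Moreover $\sup_pR_n^*(p)\ge c\min\{1,k_0/n\}$, where $p$ ranges over the densities satisfying A1. Both bounds hold with Gaussian noise and with $p\equiv\lambda$ on $S$.
\end{thm}

The restriction on $K$ is harmless, because $S$ always has $O(\tau^{-d})$ components. For fixed $K\ge2$ and $\tau\to0$, the two theorems have the following consequences.
\begin{enumerate}
\item The rate $1/n$ is attained when $A\lesssim n^{-1/2}$ and $N$ is at least a large multiple of $\tau^{-d}\log(1/\tau)$. Both conditions are necessary up to constants.
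\item Supervised estimators ($m=0$) have constant risk as soon as $\tau\lesssim n^{-1/d}$, which improves the threshold $n^{-1/(d-1)}$ of \cite{ASW11}. This is sharp: if $n\tau^d\to\infty$ and $k_0=o(n)$, they are consistent. If $\tau^d\ge C\log n/n$, unlabeled data do not improve the minimax rate at all.
\item If $n\tau^d\to0$ and $k_0=o(n)$, the number of feature vectors needed for consistency is of order $\tau^{-d}\log(1/(n\tau^d))$.
\end{enumerate}

Here is the idea behind the last term of the lower bound. Take two interlocking combs on which $f$ has opposite signs, and connect them by about $n$ winding tubes of width $\tau$ and mass $1/n$. Cut each tube at one unknown place. A tube has about $1/(n\tau^d)$ possible cutting places, and each uncut place is empty of data with probability $e^{-\Theta(N\tau^d)}$. An empty place cannot be told apart from the true cut, so the sign of $f$ between the two is unknown. The construction develops the tendrils of \cite{ASW13}, and the counting of empty places is related to \cite{BRSW}.

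\subsection{The exponential metric}

The same combs sharpen the main comparison of \cite{ASW13}. In that paper $P$ is any distribution on $[0,1]^d$, $p_s$ is its convolution with a kernel of bandwidth $s$, and $D(x,x')=\inf_\gamma\int e^{-\alpha p_s(\gamma(t))}dt$. The labels satisfy $|Y|\le M$, and $f$ is $C_1$-Lipschitz for $D$. For supports with covering numbers $O(\epsilon^{-\xi})$, they prove the semisupervised rate $n^{-2/(2+\xi)}$ and the supervised lower bound $n^{-2/(d-1)}$. This shows a gain when $\xi<d-3$.

\begin{prop}\label{prop:exp}
Fix $M,C_1>0$ and a nonnegative, compactly supported kernel that is bounded away from zero near the origin. Let $\alpha\ge1$ and $0<s=O(n^{-1/(d-1)})$. Restrict the model just described to distributions whose support is covered by two $D$-balls of radius $n^{-1/2}$. As $n\to\infty$, the supervised minimax risk is of exact order $n^{-2/(2+d)}$.
\end{prop}

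The values of $\alpha$ and $s$ used in the lower bound of \cite{ASW13} include such a choice. Their gain therefore holds for every $0<\xi<d$, and in particular in dimensions two and three.

\section{Adaptive Semisupervised Inference}\label{sec:adapt}

In this section the noise $\varepsilon=Y-f(X)$ is sub-Gaussian: $\E[e^{u\varepsilon}|X]\le e^{u^2\sigma^2/2}$ for all real $u$. This includes the Gaussian noise used for adaptation in \cite{ASW11}. Put $t=\min\{1/(4\sigma^2),1/(2M^2)\}$. Given candidates $g_i$ with weights $w_i\ge0$, we select one by minimizing
\begin{equation}\label{eq:select}
\sum_{(X,Y)\in V}(Y-g_i(X))^2+w_i/t .
\end{equation}

\subsection{Adapting to the parameters}

Let $e(r)=r^{-d}\exp(-\lambda Nr^d/6)$, and let $r_0$ be the smallest $r\in\{1,\frac12,\frac14,\dots\}$ with $e(r)\le1$. The candidates are the estimators $\hat f_\Pi$ for the following partitions, where $j\ge0$ and $k\ge1$:
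the trivial partition, with weight $0$; the grid of side $2^{-j}$, with weight $j$; and $\Pi_{2^{-j}r_0,k}$, with weight $j+k$.
Let $\hat f$ be the candidate selected by \eqref{eq:select}.

\begin{thm}\label{thm:adapt}
Simultaneously for all $\alpha,\beta,C_1,\tau,K$ and all laws in $\cP$ with sub-Gaussian noise,
\[
\E\|\hat f-f\|^2\le C\min\{1,\ k(c)/n\}.
\]
If instead $P$ is arbitrary on $[0,1]^d$, $|f|\le M$ and $|f(x)-f(x')|\le C_1|x-x'|^\beta$, then the risk of $\hat f$ is at most $C\{1+(nC_1^2)^{d/(2\beta+d)}\}/n$.
\end{thm}

Thus the estimator keeps the usual supervised rate when the semisupervised assumption fails.

\subsection{Adapting to the marginal}

The least favorable densities in Theorem \ref{thm:lower} equal $\lambda$ throughout their support. Other densities can make the problem much easier, because $D_\alpha$ contracts their dense regions. The next result shows that all of this advantage can be obtained from data.

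\begin{thm}\label{thm:instance}
Let $\alpha>0$ and $n\ge3$. There is an estimator $\tilde f$, which does not depend on $p$, $\tau$, $K$ or $s$, with the following property. Suppose that $p$ satisfies A1, that $p\le\Lambda$, and that
\[
|p(x)-p(x')|\le\frac{\lambda}{4(1+\alpha)}\qquad\text{for all }x,x'\in S\text{ with }|x-x'|\le s .
\]
If
\begin{equation}\label{eq:N}
\frac N{\log N}\ge C(1+\alpha)^2\max\Big\{\tau^{-d},\ s^{-d},\ (nL^2)^{\frac d{2\beta+d}}\Big\},
\end{equation}
then
\[
\sup_{f\in\cF(p)}\E\|\tilde f-f\|^2\le C\,R_n^*(p).
\]
Here the constants may also depend on $\Lambda$.
\end{thm}

If $p$ is H\"older with exponent $\eta\le1$ and a fixed constant, we may take $s\asymp(1+\alpha)^{-1/\eta}$. For $\alpha=O(\log n)$, condition \eqref{eq:N} then asks only for $\tau^{-d}$ times logarithmic factors, together with $(nL^2)^{d/(2\beta+d)}$ times logarithmic factors. The conclusion contains the covering number bound: by Lemma \ref{lem:part} below, $R_n^*(p)\lesssim C_1^2h^{2\beta}+\mathcal N(h)/n$ for every $h$, where $\mathcal N(h)$ is the number of $D_\alpha$-balls of radius $h$ needed to cover $S$.

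\section{Discussion}\label{sec:disc}

In the worst case, unlabeled data matter through one quantity, the expected number $N\tau^d$ of feature vectors at the scale of the condition number. They are needed to learn how the support is connected. There is no need to locate its boundary accurately, or even to learn every connection. Estimating the values of the density becomes useful when one asks for optimality at each marginal.

Some questions remain. The constants in the exponents of Theorems \ref{thm:upper} and \ref{thm:lower} differ. The sample complexity is therefore determined up to a constant factor, but the sharp exponential constant is not. The estimator of Theorem \ref{thm:instance} uses $\alpha,\beta,C_1$ and searches a large net, and we do not know an efficient version. Finally, our results for $D_\alpha$ require the density to be bounded away from zero on its support.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:proof}

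We use Lemmas \ref{lem:geom} and \ref{lem:part} from the appendix. For a partition $\Pi$, let $|\Pi|$ be its number of cells and let $f_\Pi$ be the cellwise $P$-mean of $f$. Recall that $e(r)=r^{-d}\exp(-\lambda Nr^d/6)$, and put $W(h)=K+h^{-d}+\tau^{1-d}/h$.

Fix a dyadic $r\le\tau/(4d^2)$ and any $h>0$. We construct a partition $\Pi$ from $U$ such that
\begin{equation}\label{eq:claim}
\E|\Pi|\lesssim W(h)+e(r),\qquad \E\|f_\Pi-f\|^2\lesssim L^2h^{2\beta}+e(r)/n .
\end{equation}

If $h<r$, take the grid whose side is the dyadic number in $[h,2h)$. It has $O(h^{-d})$ cells. By Lemma \ref{lem:geom}(ii), points of $S$ in the same cell are at $d_S$-distance $O(h)$. This gives \eqref{eq:claim}. From now on let $h\ge r$.

\medskip
{\em Inactive cubes.} By Lemma \ref{lem:geom}(i), each $x\in S$ lies in a ball of radius $\sqrt d\,r$ contained in $S$. The cube containing the center of this ball lies in the ball. Hence
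\begin{equation}\label{eq:inner}
\text{every cube meeting $S$ is within index distance $d$ of a cube contained in $S$.}
\end{equation}
A cube meeting $S$ is therefore inactive with probability at most $q=\exp(-\lambda Nr^d/3)$. Let $I$ be the number of such inactive cubes. Then $\E I\le(2/r)^dq\lesssim e(r)$. Their total mass has expectation at most $q$, and
\[
q=e(r)\,r^de^{-\lambda Nr^d/6}\lesssim e(r)/N .
\]

{\em Number of cells.} By Lemma \ref{lem:geom}(iii), $S$ is covered by $J\lesssim W(h)$ balls of $d_S$-radius $h$. Consider the graph on all cubes meeting $S$, with edges at index distance one. Sampling a curve at spacing $r$ shows that every vertex is within $\lceil h/r\rceil+1$ steps of a cube containing one of the $J$ centers. So this graph has a spanning forest with at most $J$ rooted trees, each of depth at most $\lceil h/r\rceil+1$.

Delete the $I$ inactive vertices. Each deletion creates at most $3^d$ new rooted trees and does not increase the depth. The remaining trees are subgraphs of $G_r$. Every active cube is within $d$ steps in $G_r$ of a cube containing a point of $U$, and that cube belongs to one of these trees. Hence $G_r$ is covered by at most $J+3^dI$ balls of radius $\rho=\lceil h/r\rceil+1+d$.

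Let $k$ be the first time at which the farthest-point centers are within distance $2\rho$ of all vertices, and take $\Pi=\Pi_{r,k}$. These centers are more than $2\rho$ apart, so no two of them lie in the same ball of the covering. Thus $k\le J+3^dI$, which gives the first half of \eqref{eq:claim}.

\medskip
{\em Bias.} Two points of $S$ in the same active cell are joined by a polygonal curve of length at most $(4\rho+1)\sqrt d\,r\lesssim h$ through the closures of active cubes. This curve stays within $(d+1)\sqrt d\,r\le\tau/2$ of $S$. Projecting it onto $S$ by Lemma \ref{lem:geom}(ii) shows that the two points are at $d_S$-distance $O(h)$. So $f$ varies by $O(Lh^\beta)$ on each active cell. The inactive cell contributes at most $4M^2q$ to the expected squared bias. This proves \eqref{eq:claim}.

\medskip
{\em Choice of $h$ and $r$.} If $L>0$, take
\[
h=\max\big\{(nL^2)^{-\frac1{2\beta+d}},\ (nL^2\tau^{d-1})^{-\frac1{2\beta+1}}\big\}.
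\]
If $L=0$, take $h=\tau^{1-d}$. In both cases $nL^2h^{2\beta}+W(h)\lesssim k_0$. By \eqref{eq:claim} and Lemma \ref{lem:part}, the risk is $O((k_0+e(r))/n)$. Let $r=r_\tau$ be the largest dyadic number not exceeding $\tau/(4d^2)$. Then $e(r_\tau)\lesssim\tau^{-d}e^{-cN\tau^d}$.

If $K=1$, Lemma \ref{lem:geom}(iv) shows that the trivial partition has risk $O(A^2+1/n)$, and we use whichever partition has the smaller bound. Finally, the risk never exceeds $4M^2$. \qed

\section*{Appendix}

\subsection*{Results used in the proof of Theorem \ref{thm:upper}}

The condition number of $S$ is the reach of $\partial S$. We use three facts from \cite[Theorems 4.8(6), 4.8(8) and 4.18]{Fed}. Let $F$ be a closed set of reach at least $\tau$, with nearest point map $\pi$.
\begin{itemize}
\item If $0<\dist(x,F)<\tau$, the points of the ray from $\pi(x)$ through $x$ that are at distance less than $\tau$ from $\pi(x)$ all project to $\pi(x)$.
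\item The map $\pi$ is $2$-Lipschitz on $\{\dist(\cdot,F)\le\tau/2\}$.
\item A compact smooth hypersurface has reach at least $\tau$ if, for any two of its points $x,y$, the distance from $y$ to the tangent plane at $x$ is at most $|x-y|^2/(2\tau)$.
\end{itemize}

\begin{lem}\label{lem:geom}
Let $S$ satisfy A1.
\begin{enumerate}
\item[(i)] Each point of $S$ lies in a closed ball of radius $\tau$ contained in $S$.
\item[(ii)] The projection $\pi$ onto $S$ is $2$-Lipschitz on $\{\dist(\cdot,S)\le\tau/2\}$. In particular, $d_S(x,x')\le2|x-x'|$ when $x,x'\in S$ and $|x-x'|\le\tau$.
\item[(iii)] For each $h>0$, $S$ is covered by $K+C(h^{-d}+\tau^{1-d}/h)$ balls of $d_S$-radius $h$.
\item[(iv)] Each component has $d_S$-diameter at most $C\tau^{1-d}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be an interior point with $\dist(x,\partial S)<\tau$. The first fact gives an open ball of radius $\tau$ that contains $x$ and misses $\partial S$, and hence lies in $S$. Interior points farther from $\partial S$ are immediate, and boundary points follow by taking limits. This proves (i). For $x\notin S$, the nearest points in $S$ and in $\partial S$ coincide. So $S$ has reach at least $\tau$, and (ii) follows. Consequently $d_S$ is finite and continuous on each component.

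Suppose that the component of $x$ contains a point at $d_S$-distance more than $h$ from $x$. We claim that
\[
\vol\{y:d_S(x,y)\le h/2\}\gtrsim\min\{h^d,\tau^{d-1}h\}.
\]
For $h\le8\tau$, use a ball of radius $h/8$ in $S$ containing $x$. For $h>8\tau$, choose points at $d_S$-distances $0,5\tau,10\tau,\dots$ from $x$, up to $h/2-2\tau$. The balls given by (i) for these points are disjoint and lie in the set in question. There are at least $h/(20\tau)$ of them, which proves the claim.

Since $\vol S\le1$, the claim gives (iv). For (iii), take a maximal set of points with mutual $d_S$-distances greater than $h$. At most $K$ of them are alone in their component. The others have disjoint balls of radius $h/2$, to which the claim applies.
\end{proof}

The next bound is standard; compare \cite[Chapter 4]{GKKW}.

\begin{lem}\label{lem:part}
For a fixed partition $\Pi$, we have $\E\|\hat f_\Pi-f\|^2\le\|f_\Pi-f\|^2+(2\sigma^2+3M^2)|\Pi|/n'$.
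\end{lem}

\begin{proof}
Truncation can only reduce the error, so ignore it. The functions $\hat f_\Pi-f_\Pi$ and $f_\Pi-f$ are orthogonal. Let a cell have mass $a>0$ and contain $J$ training points. Given $J\ge1$, the cell average has mean squared error at most $(\sigma^2+M^2)/J$. Also $\E[1\{J\ge1\}/J]\le2/(n'a)$. The event $J=0$ contributes at most $aM^2(1-a)^{n'}\le M^2/n'$. Sum over the cells.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:lower}}

We first record a form of Assouad's lemma.

\begin{lem}\label{lem:bump}
Suppose that $\phi_1,\dots,\phi_J$ vanish outside disjoint sets and that $\sum_i\pm\phi_i\in\cF(p)$ for all choices of signs. Then $R_n^*(p)\gtrsim\sum_i\min\{\|\phi_i\|^2,1/n\}$.
\end{lem}

\begin{proof}
By convexity we may shrink each $\phi_i$ until $n\|\phi_i\|^2\le\sigma^2/4$. Changing one sign then gives Kullback--Leibler divergence at most $1/2$, hence total variation distance at most $1/2$. The loss splits over the disjoint sets. Under independent uniform signs, the $i$th set contributes at least $\|\phi_i\|^2/2$ to the Bayes risk.
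\end{proof}

To check the hypothesis we use the following observation. If $\Phi$ is $1$-Lipschitz for some distance, then $\operatorname{sign}(\Phi)\min\{M,a|\Phi|^\beta\}$ is $\beta$-H\"older for that distance, with constant $2a$.

\medskip
{\bf Smooth sets from lattice sets.}
Fix a smooth nonincreasing function $\theta$ on $[0,\infty)$ that equals $1$ on $[0,1/4]$, vanishes on $[3/4,\infty)$, and satisfies $\theta(s)+\theta(1-s)=1$ on $[0,1]$. For finite $Z\subset\mathbb Z^d$ put
\[
\psi(x)=\prod_{i=1}^d\theta(|x_i|),\qquad u_Z(x)=\sum_{z\in Z}\psi(x-z),\qquad S(Z)=\{u_Z\ge t_0\}.
\]
Call $z+[-1/4,1/4]^d$ the \emph{core} of $z$.

\begin{lem}\label{lem:lattice}
There are $t_0\in(0,1)$ and $\kappa>0$, depending only on $d$, such that the following hold for every finite nonempty $Z$.
\begin{enumerate}
\item[(i)] $S(Z)$ is the closure of its interior and has condition number at least $\kappa$.
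\item[(ii)] $S(Z)$ lies in $Z+(-1,1)^d$. It contains the cores of the points of $Z$, and every lattice edge or cube whose corners all lie in $Z$. Each of its points is joined within $S(Z)$ to a point of $Z$.
\item[(iii)] Suppose $\varphi:Z\to\mathbb R$ changes by at most $a$ between points at sup-distance one. Then $\Phi=\sum_z\varphi(z)\psi(\cdot-z)/u_Z$ is $Ca$-Lipschitz for $d_{S(Z)}$ and equals $\varphi(z)$ on the core of $z$.
\end{enumerate}
\end{lem}

\begin{proof}
On a closed unit lattice cube, $u_Z$ and its derivatives depend only on which corners lie in $Z$. There are finitely many possibilities. By Sard's theorem, some $t_0\in(0,1)$ is a regular value for all of them. By compactness, $|\nabla u_Z|\ge c$ on $\{u_Z=t_0\}$ and $\|\nabla^2u_Z\|\le C$ everywhere, uniformly in $Z$. For $x,y$ in this level set, Taylor's formula gives $|\nabla u_Z(x)\cdot(y-x)|\le C|x-y|^2/2$. The third fact from \cite{Fed} now gives (i).

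The inclusions in (ii) hold because the lattice translates of $\psi$ sum to one. On a unit cube, $u_Z$ is monotone in each coordinate when the others are fixed. Moving one coordinate at a time, we can thus reach a corner without decreasing $u_Z$. That corner lies in $Z$.

For (iii), work on one unit cube and subtract the value of $\varphi$ at one of its corners in $Z$. Since $u_Z\ge t_0$, we get $|\nabla\Phi|\le Ca$ on $S(Z)$.
\end{proof}

{\bf Supports from graphs.}
Fix an integer $\Gamma\ge4$ with $(\Gamma+6)^d\le\lambda\Gamma^d$, which is possible because $\lambda>1$. Put
\[
B=\big\lfloor\kappa/(\lambda^{1/d}(\Gamma+6)\tau)\big\rfloor\asymp1/\tau ,
\]
and take $\tau_*$ small enough that $B\ge20$. Let $H$ be a subgraph of the grid on $\{1,\dots,B\}^d$ containing $o=(1,\dots,1)$. Let $Z$ consist of the lattice points in the following three sets: the dilated graph $4H$, including its edges; the solid block $[-\Gamma B,0]\times[0,\Gamma B]^{d-1}$; and the segment from $4o$ to $(0,4,\dots,4)$. To \emph{cut} an edge of $H$ means to remove its midpoint from $Z$.

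The set $S(Z)$ contains a cube of side $\Gamma B$ and lies in a cube of side $(\Gamma+6)B$. Scale it by $a=(\lambda\vol S(Z))^{-1/d}$. By the choice of $\Gamma$ and $B$, we have $a\asymp\tau$, $\kappa a\ge\tau$ and $a(\Gamma+6)B\le1$. After a translation we get a set $S\subset[0,1]^d$ with volume exactly $1/\lambda$ and condition number at least $\tau$. It has no more components than $H$ with its cut edges deleted.

Take $p\equiv\lambda$ on $S$. Every core has mass $\asymp\tau^d$. Since $\alpha>0$, we have $C_1D_\alpha^\beta=Ld_S^\beta$.

A function on the vertices of $H$ extends to $Z$ as follows: linearly along uncut edges, constantly along each half of a cut edge, and by its value at $o$ on the block and the segment. Lemma \ref{lem:lattice}(iii) then extends it to $S$. If it changes by at most $v$ along each uncut edge, the extension is $O(v/\tau)$-Lipschitz for $d_S$.

We will use paths that visit every vertex of a box, starting at a corner and going through its slices in order. These exist by induction on the dimension, reversing direction in alternate slices.

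It suffices to treat the four terms of $k(C)$ one at a time. The first three use a fixed $p$, so they also bound $\sup_pR_n^*(p)$.

\medskip
{\bf The term $K$.}
Take a path through all $B^d$ vertices and split it into $\min\{K,B^d\}\asymp K$ nearly equal subpaths. Each component of $S$ has mass $\gtrsim1/K$. Apply Lemma \ref{lem:bump} to $M$ times the indicators of the components. This gives the lower bound $c\min\{1,K/n\}$. In particular the risk is always $\gtrsim1/n$, so below we may assume that the term in question is at least one.

\medskip
{\bf The $d$-dimensional term.}
Take $H=\{o\}$. The block contains a cube of side $\asymp1$. Divide it into $k^d$ equal cubes $Q_i$, and set $\phi_i=\min\{M,\frac L2\dist(\cdot,\partial Q_i)^\beta\}1_{Q_i}$. Lemma \ref{lem:bump} gives the lower bound $c\min\{1,L^2k^{-2\beta},k^d/n\}$. Take $k=\lceil(nL^2)^{1/(2\beta+d)}\rceil$.

\medskip
{\bf The one-dimensional term.}
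Let $k_1=(nA^2)^{1/(2\beta+1)}$ and $J=B^d$. We have the identity
\[
(nL^2)^{\frac d{2\beta+d}}=k_1\,(k_1\tau^d)^{\frac{2\beta(d-1)}{2\beta+d}} .
\]
So if $k_1>J/8$, the previous term is already $\gtrsim k_1$. Otherwise let $H$ be a path through all $J$ vertices, and let $\Psi$ extend the function that equals $j/J$ at the $j$th vertex. Then $\Psi$ is $O(\tau^{d-1})$-Lipschitz.

Divide $[0,1]$ into $k=\lceil k_1\rceil\le J/4$ equal intervals $I_i$, and set
\[
\phi_i=\min\{M,\ cA\dist(\Psi,\partial I_i)^\beta\}\,1\{\Psi\in I_i\}.
\]
For small $c$, all signed sums lie in $\cF(p)$. At least $J/(4k)$ cores are mapped into the middle half of $I_i$. Hence $\|\phi_i\|^2\gtrsim k^{-1}\min\{1,A^2k^{-2\beta}\}$, and Lemma \ref{lem:bump} gives the lower bound $c\min\{1,k_1/n\}$.

\medskip
{\bf The exponential term: construction.}
Let $2\le b\le B/10$ be an integer. In the grid take the two walls $\{x_1=1\}$ and $\{x_1=B\}$, and the plates
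\[
\{2\le x_1\le B-1,\ x_d=1+i(b+1)\},\qquad i\ge0,\quad 1+i(b+1)\le B/2 ,
\]
each with its internal edges. Join each even plate to the first wall by an edge, and each odd plate to the second wall. This gives two disjoint connected graphs $H_+$ and $H_-$.

The layers between consecutive plates contain $\asymp(B/b)^d$ disjoint cubes with $b^d$ vertices each. In each cube take a path through all vertices, from the bottom slice to the top slice, and join its ends to the adjacent plates. We call these paths \emph{tubes}. Each has $b^d+1$ edges, and we orient it from $H_+$ to $H_-$. If $K=1$, also join the two walls by a path through all vertices of $\{2\le x_1\le B-1,\ x_d>B/2\}$. This \emph{long path} has $\asymp B^d$ vertices.

Let $\ell=\lfloor b^d/3\rfloor$. In each tube, independently, cut one edge chosen uniformly from its first $\ell$ and last $\ell$ edges. The support then has at most two components, and only one if $K=1$.

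Cutting an edge removes a set, its \emph{hole}, from the open cube of side $2$ around its midpoint (before scaling). These cubes are disjoint. The only points of $Z$ within sup-distance one of a midpoint are the three interior points of its edge. So all holes are congruent. Consequently all choices of cuts give the same volume and the same scaling. Let $\delta\lesssim\tau^d$ be $\lambda$ times the volume of a scaled hole. For small $\tau_*$ we have $\delta\le1/2$, and so
\[
q:=(1-\delta)^N\ge e^{-CN\tau^d}.
\]

Give the value $\zeta$ to $H_+$ and to the part of each tube before its cut. Give the value $-\zeta$ to $H_-$ and to the part of each tube after its cut. If $K=1$, interpolate linearly along the long path. Let $f$ be the extension to $S$.

For $K\ge2$, $f$ is constant on components. For $K=1$, it is bounded by $\zeta$ and is $O(\zeta\tau^{d-1})$-Lipschitz, so its H\"older constant is $O(\zeta\tau^{(d-1)\beta})$. Thus $f\in\cF(p)$ whenever $0\le\zeta\le\zeta_0$, where $\zeta_0=M$ for $K\ge2$ and $\zeta_0=\min\{M,cA\}$ for $K=1$. We use Gaussian noise and require, for a small constant $c_0$,
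\begin{equation}\label{eq:kl}
n\zeta^2b^d\tau^d\le c_0 .
\end{equation}

{\bf The exponential term: testing.}
Fix one tube and condition on the cuts in all other tubes. Let $\mu_j$ be the density of the whole sample when edge $j$ is cut. Let $\mu^{(1)}$ and $\mu^{(2)}$ be the averages of $\mu_j$ over the first $\ell$ and the last $\ell$ edges. For $j$ in the first group and $j'$ in the second, put $\nu_{jj'}=\min\{\mu_j,\mu_{j'}\}$.

The function $\nu_{jj'}$ vanishes unless the holes $j$ and $j'$ both contain no feature vector. This event has probability $q$ under either hypothesis. Given this event, the feature vectors have the same uniform law under both. The two regression functions differ by at most $2\zeta$, and only on a set of mass $O(b^d\tau^d)$. By \eqref{eq:kl}, the conditional Kullback--Leibler divergence is at most $1/2$. Pinsker's inequality gives $\int\nu_{jj'}\ge q/2$.

Let $I$ be the number of the $2\ell$ holes that contain no feature vector. Given that $j$ and $j'$ are empty, any other hole is empty with probability at most $q$. Hence $\int I\nu_{jj'}\le q(2+2\ell q)$. By the Cauchy--Schwarz inequality,
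\[
\int\frac{\nu_{jj'}}I\ge\frac{(\int\nu_{jj'})^2}{\int I\nu_{jj'}}\ge\frac q{8(1+\ell q)} .
\]
At any sample point, at most $I$ indices $j'$ have $\nu_{jj'}>0$. So $\sum_{j'}\nu_{jj'}/I\le\mu_j$, and in the same way $\sum_j\nu_{jj'}/I\le\mu_{j'}$. It follows that
\[
\int\min\{\mu^{(1)},\mu^{(2)}\}\ge\frac1\ell\sum_{j,j'}\int\frac{\nu_{jj'}}I\ge\frac{\ell q}{8(1+\ell q)} .
\]

At least $\ell$ vertices of the tube lie between the two groups of edges. On their cores, $f=-\zeta$ if the cut is in the first group and $f=\zeta$ if it is in the second. At each point of these cores, the Bayes squared error is therefore at least $\zeta^2\int\min\{\mu^{(1)},\mu^{(2)}\}$. Over all tubes, these cores have total mass $\asymp(B/b)^d\ell\tau^d\asymp1$. We conclude that, under \eqref{eq:kl},
\begin{equation}\label{eq:gap}
R_{n,m}\gtrsim\zeta^2\min\{1,b^dq\}.
\end{equation}

It remains to choose $b$ and $\zeta$. We may assume $\zeta_0>0$. Put $y=c_0/(n\zeta_0^2\tau^d)$.
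\begin{itemize}
\item If $y>(B/10)^d$, then $\zeta_0^2\lesssim1/n\lesssim R_{n,m}$.
\item If $2^d\le y\le(B/10)^d$, use \eqref{eq:gap} with $b=\lfloor y^{1/d}\rfloor$ and $\zeta=\zeta_0$.
\item If $y<2^d$, use \eqref{eq:gap} with $b=2$ and $\zeta^2=c_0/(2^dn\tau^d)$.
\end{itemize}
In every case $R_{n,m}\gtrsim\min\{\zeta_0^2,\ q/(n\tau^d)\}$, which is the required bound. \qed

\subsection*{Proof of Proposition \ref{prop:exp}}

Since $D$ is at most the Euclidean distance, a grid partition and Lemma \ref{lem:part} give the upper bound.

For the lower bound let $B=\lceil n^{1/(d+2)}\rceil$ and $h=1/B$. Take the graphs $H_\pm$ above with $b=1$, and scale the grid by $h$. There are $J\asymp B^d$ free vertices between consecutive plates, each adjacent to both $H_+$ and $H_-$. Given signs $\omega_1,\dots,\omega_J$, join the $i$th free vertex to $H_{\omega_i}$ by an edge. Put an atom of mass $1/(2J)$ at each free vertex, and spread mass $1/n$ uniformly on each edge. For large $n$ the total is less than one. Put the remaining mass at a fixed vertex of $H_+$.

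The support has two components at Euclidean distance at least $h$. Since $s=o(h)$, a curve joining them has length at least $h/2$ in $\{p_s=0\}$. So their $D$-distance is at least $h/2$. Let $f=\pm C_1h/4$ on the two components. This function is $C_1$-Lipschitz for $D$, and it extends to the cube by McShane's theorem. Let $Y\in\{-M,M\}$ have conditional mean $f$.

On the support, $p_s\gtrsim s^{1-d}/(nh)\gtrsim1/h$. Each component therefore has $D$-diameter at most $dB^de^{-c/h}$, which is below $n^{-1/2}$ for large $n$. So all these laws belong to the class.

Changing one sign changes the law of $(X,Y)$ by $O(1/n+h^2/J)=O(1/n)$ in squared Hellinger distance. The total variation distance between the $n$-fold products thus stays bounded away from one. Assouad's lemma \cite[Chapter 2]{Tsy}, applied to the loss on the $J$ atoms, gives risk $\gtrsim h^2\asymp n^{-2/(2+d)}$. \qed

\subsection*{Proof of Theorem \ref{thm:adapt}}

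The following is a localized form of Barron's complexity regularization bound \cite{Bar}.

\begin{lem}\label{lem:select}
Let the $g_i$ be fixed functions bounded by $M$, with $\sum_ie^{-w_i}<\infty$. Put $\Delta_i=g_i-f$, and let $\hat\imath$ minimize \eqref{eq:select}. Then
\[
\E\|\Delta_{\hat\imath}\|^2\le8\inf_i\Big\{\|\Delta_i\|^2+\frac{w_i}{tn'}\Big\}+\frac8{tn'}\log\sum_i\exp\Big(-w_i-\frac{tn'}8\|\Delta_i\|^2\Big).
\]
\end{lem}

\begin{proof}
Let $\xi_i=(Y-g_i(X))^2-(Y-f(X))^2=\Delta_i^2-2\varepsilon\Delta_i$, and let $\Xi_i$ be its sum over $V$. By the choice of $t$,
\[
\E e^{-t\xi_i}\le\E e^{-t\Delta_i^2+2t^2\sigma^2\Delta_i^2}\le\E e^{-t\Delta_i^2/2}\le1-t\|\Delta_i\|^2/4 .
\]
Hence $\E\exp(tn'\|\Delta_i\|^2/8-t\Xi_i-w_i)\le\exp(-w_i-tn'\|\Delta_i\|^2/8)$. Sum over $i$ and apply Jensen's inequality to the term $\hat\imath$. Then use $t\Xi_{\hat\imath}+w_{\hat\imath}\le t\Xi_i+w_i$ and $\E\Xi_i=n'\|\Delta_i\|^2$.
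\end{proof}

Apply the lemma conditionally on $U$ and $T$. Our weights satisfy $\sum_ie^{-w_i}\le C$. So for any candidate chosen using $U$, the risk of $\hat f$ is at most a constant times the risk of that candidate plus $C(1+\E w)/n$, where $w$ is its weight.

Use the partition in \eqref{eq:claim} with $r=\min\{r_0,r_\tau\}=2^{-j}r_0$ and the same $h$ as in Section \ref{sec:proof}. If $j=0$, then $e(r)\le1$. If $j\ge1$, then $r=r_\tau$, and the minimality of $r_0$ gives
\[
e(r)\ge2^{(j-1)d}e(r_0/2)\ge j .
\]
In both cases $j+e(r)\lesssim1+\tau^{-d}e^{-cN\tau^d}$. The weight of $\Pi_{r,k}$ is $j+k$, and the weight of a grid is at most its number of cells. The penalty is therefore absorbed in the bound of Section \ref{sec:proof}. The trivial partition handles the other alternative for $K=1$. The last assertion follows from Lemma \ref{lem:part} for the grid partitions. \qed

\subsection*{Proof of Theorem \ref{thm:instance}}

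We reduce the problem to a finite-dimensional convex class and then use local entropy, following Le Cam \cite{LeC} and Birg\'e \cite{Bir}. For local entropy of convex regression classes see \cite{PN}. The point to be checked is that the class built from the data is equivalent to the unknown class, with constants independent of $\alpha$.

\medskip
{\bf Estimating the distance.}
Let $\gamma=1/(4(1+\alpha))$ and $r^d=C'(1+\alpha)^2\log N/N$, with $C'$ a large constant. If the constant in \eqref{eq:N} is large compared with $C'$, then $r$ is at most a small multiple of $\min\{\tau,s\}$, and $nL^2r^{2\beta+d}\le1$.

Let $\bar p_z$ be the fraction of $U$ in $Q_z$, divided by $r^d$. By Bernstein's inequality and a union bound over at most $(2/r)^d\le N$ cubes, with probability at least $1-1/N$,
\begin{equation}\label{eq:good}
|\bar p_z-P(Q_z)/r^d|\le\gamma\lambda\qquad\text{for all }z .
\end{equation}
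The estimator will be bounded by $M$; we set it to zero if the construction below is undefined. Lemma \ref{lem:bump} for a constant function gives $R_n^*(p)\gtrsim1/n$. So the failure of \eqref{eq:good} costs $O(R_n^*(p))$, and we fix a sample $U$ satisfying \eqref{eq:good}.

Call $Q_z$ \emph{heavy} if $\bar p_z\ge\lambda/2$. Cubes contained in $S$ are heavy, and heavy cubes have mass at least $\lambda r^d/4$. Let $\hat S$ be the union of the cubes within index distance $d$ of a heavy cube. By \eqref{eq:inner}, $S\subset\hat S$. Also $\hat S$ lies within $2d^2r\le\tau/2$ of $S$.

For $y\in\hat S$, let $\hat p(y)$ be the maximum of $\bar p_z$ over the cubes within index distance $3d^2$ of the cube containing $y$. All these cubes are within distance $s$ of $\pi(y)$, and one of them lies in $S$ by \eqref{eq:inner}. Hence $|\hat p(y)-p(\pi(y))|\le2\gamma\lambda$, and so
\[
\tfrac12\le\big(\hat p(y)/p(\pi(y))\big)^\alpha\le2 .
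\]
Define $\hat D$ like $D_\alpha$, using $\hat p$ and curves in $\hat S$. Curves in $S$ lie in $\hat S$, and projection onto $S$ at most doubles the speed of a curve in $\hat S$. Therefore
\begin{equation}\label{eq:equiv}
\tfrac14D_\alpha\le\hat D\le2D_\alpha\qquad\text{on }S\times S .
\end{equation}

{\bf A finite-dimensional class.}
Choose a point $x_z\in U$ in each heavy cube. Let $\cV$ be the compact convex set of vectors $v$, indexed by the heavy cubes, such that
\[
|v_z|\le M,\qquad|v_z-v_{z'}|\le4C_1\hat D(x_z,x_{z'})^\beta\quad\text{whenever this distance is finite.}
\]
By \eqref{eq:equiv}, $v(f)=(f(x_z))_z\in\cV$ for every $f\in\cF(p)$. Conversely, if $v\in\cV$, then $v/8$ satisfies the constraints of A2 on the points $x_z$. By McShane's extension theorem on each component, followed by truncation, $v/8=v(f_v)$ for some $f_v\in\cF(p)$.

Assign each cube of $\hat S$ to a heavy cube within index distance $d$, with each heavy cube assigned to itself. Let $g_v$ equal $v_z$ on the cubes assigned to $Q_z$, and zero off $\hat S$. These cells have mass $\asymp r^d$. Hence $\|g_v\|\asymp|v|$, where $|v|^2=r^d\sum_zv_z^2$ is a known norm.

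Put
\[
b_z=\min\{M,\ C_1(r\,p(x_z)^{-\alpha})^\beta\},\qquad\delta^2=r^d\sum_zb_z^2 .
\]
The function $p^\alpha$ changes by a bounded factor over distances at most $s$. Projecting the segment from $x_z$ to a point $x\in S$ of its cell thus gives $D_\alpha(x,x_z)\lesssim r\,p(x_z)^{-\alpha}$. Consequently
\begin{equation}\label{eq:disc}
\|f-g_{v(f)}\|\lesssim\delta\qquad\text{for all }f\in\cF(p).
\end{equation}

We claim that $\delta^2\lesssim R_n^*(p)$. For each cube $Q_z\subset S$ set
\[
\phi_z=\min\big\{M,\ cC_1\big(p(x_z)^{-\alpha}\dist(\cdot,\partial Q_z)\big)^\beta\big\}1_{Q_z}.
\]
Any signed sum of the functions $p(x_z)^{-\alpha}\dist(\cdot,\partial Q_z)1_{Q_z}$ is $O(1)$-Lipschitz for $D_\alpha$. So for small $c$, all signed sums of the $\phi_z$ lie in $\cF(p)$. Moreover $\|\phi_z\|^2\gtrsim r^db_z^2$ and $r^db_z^2\le L^2r^{2\beta+d}\le1/n$. Lemma \ref{lem:bump} gives $R_n^*(p)\gtrsim r^d\sum_{Q_z\subset S}b_z^2$. By \eqref{eq:inner}, each heavy cube is within index distance $d$ of a cube contained in $S$, and their values of $b_z$ are comparable. This proves the claim.

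\medskip
{\bf The estimator and its risk.}
Let $H(u)$ be the logarithm of the largest number of points of $\cV$ that lie within $u$ of a common point of $\cV$ and have mutual distances greater than $u/2$. The function $H$ is bounded because $\cV$ is finite-dimensional. It is nonincreasing because a configuration can be shrunk toward its center.

Let $\epsilon$ be the smallest number of the form $2^j/\sqrt n$, $j\ge0$, with $H(\epsilon)\le n\epsilon^2$. Take a maximal subset $\{v^i\}$ of $\cV$ with mutual distances greater than $\epsilon$. Let $\tilde f$ be selected from the functions $g_{v^i}$ by \eqref{eq:select}, with all weights zero.

For $u\ge\epsilon$, a ball of radius $u$ in $\cV$ is covered by $e^{n\epsilon^2}$ balls of radius $u/2$ in $\cV$. Iterating down to radius $\epsilon/2$ shows that at most $e^{(k+1)n\epsilon^2}$ of the $v^i$ lie within $2^k\epsilon$ of $v(f)$. By \eqref{eq:disc}, $\|g_{v^i}-f\|^2\ge c|v^i-v(f)|^2-C\delta^2$. Since $n\epsilon^2\ge1$,
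\[
\sum_ie^{-tn'\|g_{v^i}-f\|^2/8}\le e^{Cn\delta^2}\Big(e^{n\epsilon^2}+\sum_{k\ge1}e^{(k+1-c4^k)n\epsilon^2}\Big)\le e^{Cn(\delta^2+\epsilon^2)} .
\]
Some $v^i$ lies within $\epsilon$ of $v(f)$. Lemma \ref{lem:select} therefore bounds the risk of $\tilde f$, given $U$, by $C(\epsilon^2+\delta^2)$.

\medskip
{\bf Comparison with the known-marginal risk.}
It remains to show that $\epsilon^2\lesssim R_n^*(p)$. This is already known if $n\epsilon^2\le16$ or if $\epsilon\le C''\delta$, where $C''$ is a large constant. Otherwise the minimality of $\epsilon$ gives $H(\epsilon/2)>n\epsilon^2/4>4$. So $\cV$ contains $J=e^{H(\epsilon/2)}$ vectors $v$ with mutual distances in $(\epsilon/4,\epsilon]$.

For a small constant $a\in(0,1]$, consider the corresponding functions $af_v\in\cF(p)$. By \eqref{eq:disc} and $\epsilon>C''\delta$, their mutual distances are $\asymp a\epsilon$. With $p$ known and Gaussian noise, their pairwise Kullback--Leibler divergences are at most $Cna^2\epsilon^2\le\frac14\log J$. By Fano's inequality, any test among them errs with average probability at least $1-\frac14-\log2/\log J\ge\frac12$. Hence $R_n^*(p)\gtrsim\epsilon^2$. \qed

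\end{document}
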